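\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sn}{\mathbb S}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CP}{\mathbb{C}P^\infty}

\title[Local spheres for compact Lie groups]{On the $KU_G$-local sphere for compact Lie groups and a Snaith theorem for Morava $E$-theory}
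\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study chromatic localizations of $G$-spectra for compact Lie groups $G$. We identify the fixed points of the $KU_G/p$-local sphere with an explicit $K(1)$-local wedge of Thom spectra, and prove the same formula at every height. At height one, each Thom spectrum splits into a part coming from a finite group and a retract of a $KO$-module. For compact abelian groups this determines all the integer-graded homotopy groups. We then show that the appearance of $K$-theory has an analogue at every prime and every height $n\geq2$. The $K(n)$-localization of $\CP_{-1}$ has a natural self-map given by a transfer, and for $r>n^4$ the $r$-th smash power of its telescope is a countable $K(n)$-local wedge of copies of Morava $E$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $KU_G$-local sphere is the first periodic approximation to the $G$-equivariant sphere spectrum. It was studied by Balderrama \cite{Ba} for $G=C_2$, and by Bonventre--Guillou--Stapleton \cite{BGS} and Carawan et al.\ \cite{CFG} for $p$-groups of odd order. Li \cite{Li} computed its integer-graded homotopy Mackey functors for finite abelian groups, and decomposed $KU_G/p$-localization for every finite group. More recently, Huang \cite{Hu} treated further gradings for $G=C_p$, and Burklund--Hausmann--Levy--Meier \cite{BHLM} proved an equivariant periodicity theorem at all heights. These results concern finite groups. The case of compact abelian Lie groups is raised as a problem at the end of \cite[Section 7]{Li}.

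A new phenomenon occurs in positive dimension. The fixed points of the circle-equivariant sphere contain $\Sigma\CP_+$, and $K$-theory can be recovered from $\CP$. Indeed, Snaith \cite{Sn} proved that $\Sigma^\infty_+\CP[\beta^{-1}]\simeq KU$, and Ravenel \cite[Section 9]{Ra} showed that $\CP$ is $K(1)$-locally a wedge of copies of $KU$. So the local equivariant sphere ought to contain $K$-theory itself, in addition to spectra resembling the image of $J$.

One would like to know whether Morava $E$-theory arises from compact Lie groups in a similar way. The higher versions of Snaith's theorem known to us replace $\CP$ by other spaces. Westerland \cite{We} uses $K(\Z_p,n+1)$, and obtains the homotopy fixed points of $E_n$ under the kernel of a determinant character. Chatham--Hahn--Yuan \cite{CHY} use Wilson spaces, and obtain new even periodic rings of height $n$.

In this paper we determine the fixed points of the $KU_G/p$-local sphere for all compact Lie groups, and we construct Morava $E$-theory at every height $n\geq 2$ from the circle group alone.

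\subsection{Statement of main results}
Fix a prime $p$ and a compact Lie group $G$. Let $\cC(G)$ be the set of closed abelian subgroups $H\subset G$ such that $\pi_0H$ is cyclic of order prime to $p$. For $n\geq1$, let $L_{G,n}$ be the Bousfield localization whose acyclic objects are the $G$-spectra $X$ with $K(n)_*\Phi^HX=0$ for all $H\in\cC(G)$. We write $\ad$ for the adjoint representation of a compact Lie group.

\begin{theorem}[Lemma \ref{lem:class} and Theorem \ref{thm:fixed}]\label{intro:fixed}
We have $L_{G,1}=L_{KU_G/p}$. For every $n\geq1$ and every based $G$-CW complex $X$, there is a natural equivalence
\[
(L_{G,n}\Sigma^\infty X)^G\simeq L_{K(n)}\bigvee_{(H)\in\cC(G)/G}(S^{\ad}\wedge X^H)_{hW_GH}.
\]
\end{theorem}

For the $KU_G/p$-local sphere, the summands are the spectra $Z(W)=L_{K(1)}(S^{\ad})_{hW}$ with $W=W_GH$. If the identity component $W_0$ is a torus, then $\ad$ is a representation of the finite group $\pi_0W$, and we put $J(W)=L_{K(1)}(S^{\ad})_{h\pi_0W}$. Otherwise we put $J(W)=\ast$.

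\begin{theorem}[Theorem \ref{thm:heightone}]\label{intro:heightone}
For every compact Lie group $W$ there is a splitting $Z(W)\simeq J(W)\vee\cK(W)$, where $\cK(W)$ is a retract of a $K(1)$-local $KO$-module.
\end{theorem}

When $G$ is abelian, all the summands can be identified; see Corollary \ref{cor:abelian}. For the circle group $\TT$ the result is
\[
(L_{KU_\TT/p}S_\TT)^\TT\simeq L_{K(1)}\Bigl(S\vee\bigvee_{m\geq 1,\ p\nmid m}\Sigma\bigl(S\vee\textstyle\bigvee_{\N}KU\bigr)\Bigr).
\]

Our principal result concerns higher heights. Let $\mathbb C(m)$ be the representation of $\TT$ of weight $m$, and let $\CP_{-1}=(S^{-\mathbb C(1)})_{h\TT}$. The $p$-th power map $B\TT\to B\TT$ has fiber $BC_p$, so it has a $K(n)$-local transfer. Composing this transfer with the dual of the map $S^{\mathbb C(1)}\to S^{\mathbb C(p)}$, $z\mapsto z^p$, gives a self-map
\begin{equation}\label{eq:tau}
\tau\colon L_{K(n)}\CP_{-1}\longrightarrow L_{K(n)}(S^{-\mathbb C(p)})_{h\TT}\longrightarrow L_{K(n)}\CP_{-1}.
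\end{equation}

\begin{theorem}[Theorem \ref{thm:snaith}]\label{intro:snaith}
Let $p$ be any prime, let $n\geq2$, and let $r>n^4$. Then there is an equivalence of spectra
\[
L_{K(n)}\bigl(\tau^{-1}L_{K(n)}\CP_{-1}\bigr)^{\wedge r}\simeq L_{K(n)}\bigvee_{\N}E_n .
\]
\end{theorem}

The map $\tau$ induces the Frobenius on Morava $K$-homology. The theorem therefore amounts to the statement that a certain module of Laurent series with fractional exponents is cofree over the Morava stabilizer group. There are two main steps in the proof. By the Skolem--Noether theorem, the action of the stabilizer group on $n^2$ copies of the Honda formal group is isogenous to an action through $GL_{n^2}(\Z_p)$. Near a suitable point, each congruence quotient of the group then acts approximately by independent translations. We use these translations to construct approximate elements of trace one, with bounds that are uniform in the level. The use of such elements to kill cohomology goes back to Tate \cite{Ta}, and our use of norms is modelled on the field of norms \cite{Wi}.

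\begin{remark}
Theorem \ref{intro:snaith} makes no assertion about ring structures, and we do not claim that the bound on $r$ is optimal. At height one we work one prime at a time. For nonabelian $G$, Theorems \ref{intro:fixed} and \ref{intro:heightone} give a decomposition of the fixed points, but we do not list their homotopy groups.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} collects background. We prove Theorem \ref{intro:fixed} in Section \ref{sec:fixed} and Theorem \ref{intro:heightone} in Section \ref{sec:heightone}. Section \ref{sec:algebra} contains the algebraic result on the stabilizer group, from which we deduce Theorem \ref{intro:snaith} in Section \ref{sec:snaith}. The last two sections do not depend on Sections \ref{sec:fixed} and \ref{sec:heightone}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant stable homotopy theory}
Subgroups of compact Lie groups are always closed. We use the following facts from \cite{LMS}. The geometric fixed point functors $\Phi^H$ preserve smash products and colimits, and they jointly detect equivalences. For a spectrum $Z$ and a $G$-spectrum $X$ we have $(\operatorname{Inf}Z\wedge X)^G\simeq Z\wedge X^G$. Consequently, a map that is a $K(n)$-equivalence on all geometric fixed points is a $K(n)$-equivalence on all fixed points.

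A closed $G$-manifold $M$ has an Euler characteristic $\chi_G(M)\in\pi_0^GS_G$, and $\Phi^H\chi_G(M)$ has degree $\chi(M^H)$. For a based $G$-CW complex $X$, the tom Dieck splitting is a natural equivalence
\begin{equation}\label{eq:tD}
(\Sigma^\infty X)^G\simeq\bigvee_{(H)}\Sigma^\infty(S^{\ad}\wedge X^H)_{hW_GH},
\end{equation}
where $\ad$ is the adjoint representation of $W_GH$.

\subsection{$K(n)$-local spectra}
We write $L=L_{K(n)}$ and $X\otimes Y=L(X\wedge Y)$. Let $q=p^n$ and $k=\F_q$. Let $\Gamma$ be the Honda formal group over $k$, so that $[p](x)=x^q$, and let $E=E_n$ be its Morava $E$-theory. The ring $\cO=\operatorname{End}(\Gamma)$ is the maximal order of a central division algebra $D$ of dimension $n^2$ over $\mathbb Q_p$. Put $\Sn=\cO^\times$ and $\GG=\Sn\rtimes\operatorname{Gal}(k/\F_p)$. The strict automorphisms form a normal pro-$p$ subgroup $P$, and $\Sn/P=k^\times$.

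Call a $K(n)$-local spectrum $X$ \emph{even} if $K(n)_*X$ is concentrated in even degrees. In that case $E\otimes X$ is a $K(n)$-local wedge of copies of $E$ as an $E$-module \cite[Section 8]{HSt}, and we put $K_0X=\pi_0(E\otimes X)/\fm$. This is a discrete $k$-vector space with a continuous semilinear action of $\GG$. On even spectra, $K_0$ preserves tensor products and filtered colimits. We have $K_0E=C(\GG,k)$, the coinduced module of continuous functions, and the multiplication of $E$ induces evaluation at $1$ \cite{Ho}.

\begin{lemma}\label{lem:recognition}
Let $X$ be even and put $Y=K_0X$. Suppose that $H^1(P;Y)=0$, and that each character of $k^\times$ occurs in $Y^P$ with countably infinite multiplicity. Then $X\simeq L\bigvee_\N E$.
\end{lemma}
\begin{proof}
The Galois group acts semilinearly, so it preserves each $k^\times$-eigenspace of $Y^P$. By Galois descent, $Y^P\cong\bigoplus_\N C(\GG/P,k)$. Evaluate at $1$, and extend the result to a $k$-linear map $\ell\colon Y\to\bigoplus_\N k$. The adjoint of $\ell$ is an equivariant map $\varphi\colon Y\to\bigoplus_\N C(\GG,k)$ that is bijective on $P$-invariants. A nonzero discrete $k[P]$-module has nonzero invariants, so $\varphi$ is injective. The invariants of its cokernel embed in $H^1(P;Y)=0$, so $\varphi$ is surjective.

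Since $E\otimes X$ is a completed free module, $\ell$ lifts to an $E$-module map $E\otimes X\to L\bigvee_\N E$. Its restriction to $X$ induces $\varphi$ on $K_0$, and is therefore an equivalence.
\end{proof}

Let $f\colon Y\to X$ be a map of spaces whose fibers are classifying spaces of finite groups, and let $\mathcal E$ be a local system of $K(n)$-local spectra on $X$. By Tate vanishing \cite{GS,HSa}, the norm $f_!f^*\mathcal E\to f_*f^*\mathcal E$ is an equivalence. The unit $\mathcal E\to f_*f^*\mathcal E$ therefore gives a \emph{transfer}
\[
\operatorname{colim}_X\mathcal E\longrightarrow\operatorname{colim}_Yf^*\mathcal E .
\]
It is natural in $\mathcal E$, is compatible with base change, and induces an $E^0(X)$-linear map in cohomology \cite{HL}. For $BA\to\ast$, the transfer $LS\to LBA_+$ is identified with the unit of $F(BA_+,LS)$, so it is split injective. Its composite with the collapse map $LBA_+\to LS$ is the cardinality $|BA|$ of \cite{CSY}. When $n=1$ and $A$ is abelian, this cardinality is a unit.

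\subsection{Modules over pro-$p$ groups}
Let $U$ be a pro-$p$ group. A \emph{$U$-module} will mean a discrete $k[U]$-module. Such a module $Y$ is injective if and only if $H^1(U;Y)=0$. It is then a sum of copies of $C(U,k)$, so $Y\otimes N$ is injective for every $U$-module $N$.

\begin{lemma}\label{lem:injective}
\begin{enumerate}
\item If $U$ has cohomological dimension $d$ and $Q$ is a quotient of an injective $U$-module, then $Q^{\otimes d}$ is injective.
\item If a $P$-module $Y$ is injective over an open normal subgroup $U$ and over every finite subgroup of $P$, then $Y$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Q=I/Z$ with $I$ injective. Then $H^i(U;Q\otimes N)\cong H^{i+1}(U;Z\otimes N)$ for all $i\geq1$ and all $N$. Hence $H^1(U;Q^{\otimes d})\cong H^{d+1}(U;Z^{\otimes d})=0$.

(2) The group $P$ is countably based and has finite virtual cohomological dimension \cite{La}. By a theorem of Symonds \cite{Sy}, $\F_p$ therefore has a finite resolution by summands of modules $\F_p[[X]]$, where $X$ is a profinite $P$-space with finite stabilizers. The group $\operatorname{Ext}^i_P(\F_p[[X]],Y)=H^i(P;C(X,Y))$ is the group of sections of a sheaf on $X/P$ with stalks $H^i(P_x;Y)$. It thus vanishes for $i>0$. It follows that $H^i(P;Y)=0$ for large $i$.

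On the other hand, $H^*(P;Y)=H^*(P/U;Y^U)$. A module in characteristic $p$ over a finite $p$-group is free as soon as one of its Tate cohomology groups vanishes \cite[Chapter IX]{Ser}. So $Y^U$ is free, and $H^1(P;Y)=0$.
\end{proof}

\section{The fixed points of $L_{G,n}S_G$}\label{sec:fixed}

For $H\subset G$, let $K(H,n)=G_+\wedge_H(\widetilde{E\mathcal P}\wedge K(n))$, where $\mathcal P$ is the family of proper subgroups of $H$. Then $X\wedge K(H,n)\simeq\ast$ if and only if $K(n)_*\Phi^HX=0$. Thus $L_{G,n}$ is localization at the wedge of the $K(H,n)$ with $H\in\cC(G)$. For finite groups the following lemma is in \cite[Section 7]{Li}.

\begin{lemma}\label{lem:class}
We have $L_{KU_G/p}=L_{G,1}$.
\end{lemma}
\begin{proof}
Since $\Phi^HKU_G$ is a $KU$-module, $\Phi^HKU_G/p$ is either zero or Bousfield equivalent to $K(1)$. We show that it is nonzero exactly when $H\in\cC(G)$.

If $H$ is nonabelian, it has an irreducible complex representation $V$ of dimension greater than one. By the projective bundle theorem, $KU_H$ is a retract of $F(\mathbb P(V)_+,KU_H)$. As $\mathbb P(V)^H=\emptyset$, we get $\Phi^HKU_H\simeq\ast$.

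If $H$ is abelian with character group $H^*$, then $\Phi^HKU_H$ is even periodic with $\pi_0=\Z[H^*][(1-\chi)^{-1}:\chi\neq1]$. This ring is nonzero mod $p$ if and only if $H^*$ embeds in the units of a field of characteristic $p$. That happens if and only if the torsion subgroup of $H^*$ is cyclic of order prime to $p$.
\end{proof}

Let $\widehat S_H$ be the localization of $S_H$ at $\operatorname{Inf}K(n)$. Its fixed points are $L(S_H^H)$, and we put $\widehat A(H)=\pi_0^H\widehat S_H$. For $C\subset H$, an element $b\in\widehat A(H)$ acts on $K(n)_*\Phi^C\widehat S_H=K(n)_*$ by a scalar $\phi_C(b)\in\F_p$.

\begin{lemma}\label{lem:separate}
If $H\notin\cC(H)$, then there is $b\in\widehat A(H)$ such that $\phi_H(b)=0$ and $\phi_C(b)\neq0$ for all $C\in\cC(H)$.
\end{lemma}
\begin{proof}
Put $\pi=\pi_0H$. By \eqref{eq:tD}, $\widehat A(\pi)=\bigoplus_{(C)}\pi_0L(BW_\pi C)_+$. On the summand indexed by $C$, the map $\phi_{C'}$ vanishes unless $C'$ is subconjugate to $C$. The map $\phi_C$ is induced by the norm followed by $(LS)^{hW_\pi C}\to LS$, so it is surjective by Tate vanishing. Hence $\widehat A(\pi)\to\prod_{(C)}\F_p$ is surjective. By inflation we obtain $e\in\widehat A(H)$ such that $\phi_C(e)=1$ if $C$ surjects onto $\pi$, and $\phi_C(e)=0$ otherwise.

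If $\pi$ is not cyclic of order prime to $p$, then no $C\in\cC(H)$ surjects onto $\pi$, and we take $b=1-e$.

Suppose that $\pi$ is cyclic of order prime to $p$, so that $H$ is nonabelian. We construct a closed $H$-manifold $M$ with $M^H=\emptyset$, such that every $g\in H$ generating $\pi$ has Lefschetz number prime to $p$ on $M$. Each $C\in\cC(H)$ has a topological generator $g$, and $\chi(M^C)$ is the Lefschetz number of $g$. Therefore $b=1-e+e\chi_H(M)$ will have the required properties.

If $H_0$ is nonabelian, take $M=H/N_HT$ for a maximal torus $T$. This manifold has the rational cohomology of a point, so all Lefschetz numbers are $1$. If $H_0=T$ is a torus, then $\pi$ acts nontrivially on $T$. Let $M$ be the quotient of $H$ by the centralizer of an element generating $\pi$. Then $M\cong T/T^\pi$ is a torus of positive dimension, on which $H$ acts transitively by affine maps. If $g$ generates $\pi$, its Lefschetz number is $\det(1-g\mid\ft/\ft^\pi)$. This is a product of numbers $1-\zeta$ with $\zeta\neq1$ and $\zeta^{|\pi|}=1$, so it divides a power of $|\pi|$.
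\end{proof}

\begin{lemma}\label{lem:vanish}
If $Y$ is $L_{G,n}$-local and $H\notin\cC(G)$, then $K(n)_*\Phi^HY=0$.
\end{lemma}
\begin{proof}
By the projection formula, induction takes $L_{H,n}$-acyclic spectra to $L_{G,n}$-acyclic spectra. So $\operatorname{Res}^G_HY$ is $L_{H,n}$-local, and in particular it is a module over $\widehat S_H$. The element $b$ of Lemma \ref{lem:separate} acts on it by an $L_{H,n}$-equivalence, hence by an equivalence. But $b$ acts on $K(n)_*\Phi^HY$ by $\phi_H(b)=0$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For every based $G$-CW complex $X$, the composite
\[
\bigvee_{(H)\in\cC(G)/G}\Sigma^\infty(S^{\ad}\wedge X^H)_{hW_GH}\longrightarrow(\Sigma^\infty X)^G\longrightarrow(L_{G,n}\Sigma^\infty X)^G
\]
is a $K(n)$-localization.
\end{theorem}
\begin{proof}
The target is $K(n)$-local, because inflations of $K(n)$-acyclic spectra are $L_{G,n}$-acyclic. Put $Y=L_{G,n}S_G$. The map $X\wedge Y\to L_{G,n}\Sigma^\infty X$ is a $K(n)$-equivalence on $\Phi^H$ for every $H$. This holds by definition if $H\in\cC(G)$, and by Lemma \ref{lem:vanish} otherwise. So it suffices to show that the map to $(X\wedge Y)^G$ is a $K(n)$-equivalence.

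Both sides now preserve cofiber sequences and filtered homotopy colimits in $X$. Closed subgroups satisfy the descending chain condition. There is thus a continuous transfinite chain of families, from the empty family to the family of all subgroups, in which each step adds one conjugacy class. Filtering $X$ accordingly, we may assume that $X^{H'}$ is contractible unless $H'$ is conjugate to a fixed subgroup $H$.

If $H\notin\cC(G)$, the source is contractible, and $X\wedge Y$ is $K(n)$-acyclic by Lemma \ref{lem:vanish}. If $H\in\cC(G)$, the source is $(\Sigma^\infty X)^G$ by \eqref{eq:tD}, and $\Sigma^\infty X\to X\wedge Y$ is a $K(n)$-equivalence on all geometric fixed points.
\end{proof}

\section{A computation at height one}\label{sec:heightone}

In this section $n=1$, so $E=KU_p^\wedge$ and $\GG=\Z_p^\times$. Let $\mu\subset\Z_p^\times$ be the torsion subgroup, and put $B=E^{h\mu}$. Thus $B$ is $KO_2^\wedge$ for $p=2$ and is the Adams summand for odd $p$. Every $K(1)$-local $B$-module is a retract of a $K(1)$-local $KO$-module.

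For a torus $T$, put $\Lambda=\operatorname{Hom}(T,\TT)\otimes\Z_p$. Then $E^0(BT)=\Z_p[[\Lambda]]$. Dually, $\pi_0(E\otimes BT_+)=C(\Lambda,\Z_p)$ as a ring, and $\Z_p^\times$ acts through scalar multiplication on $\Lambda$.

\begin{lemma}\label{lem:toral}
If $W_0=T$ is a torus, then the projection $Z(W)\to J(W)$ has a section, and its fiber is a $B$-module. The resulting splitting is induced by a splitting of local systems on $B\pi_0W$.
\end{lemma}
\begin{proof}
Put $\pi=\pi_0W$, and let $A=LBT_+$, a commutative ring spectrum with an action of $\pi$. The sets $X_i=p^i\Lambda\smallsetminus p^{i+1}\Lambda$, for $i\geq 0$, are open, closed and stable under $\Z_p^\times\times\pi$. By descent along $LS\to E$, their characteristic functions define $\pi$-equivariant ring factors $A_i$ of $A$.

We have $E\otimes B=C(\Z_p^\times/\mu,E)$, which is a $K(1)$-local filtered colimit of finite products of copies of $E$. Hence the space of commutative ring maps $B\to E\otimes A_i$ is the discrete set of continuous maps $X_i\to\Z_p^\times/\mu$. By descent, the space of commutative ring maps $B\to A_i$ is the subset of $\Z_p^\times$-equivariant maps.

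If a scalar carries $\lambda\in X_i$ into $(\mu\times\pi)\lambda$, then it is a root of unity. So $\Z_p^\times/\mu$ acts freely on the profinite set $X_i/(\mu\times\pi)$. A free profinite action admits a continuous section, so there is an equivariant map $X_i/(\mu\times\pi)\to\Z_p^\times/\mu$. This gives a $\pi$-equivariant ring map $B\to A_i$, where $\pi$ acts trivially on $B$.

Now $Z(W)=M_{h\pi}$, where $M=L(S^{\ad})_{hT}$. The fibration $BW\to B\pi$ is a torsor under the bundle of groups with fiber $BT$, so $M$ is a $\pi$-equivariant $A$-module. Let $M_i$ be its summand corresponding to $A_i$. A locally constant function on $\Lambda$ that vanishes at $0$ is supported on finitely many $X_i$. It follows on $K(1)$-homology that
\[
L\bigvee_iM_i\longrightarrow M\longrightarrow LS^{\ad}
\]
is a cofiber sequence. Taking homotopy orbits shows that the fiber of $Z(W)\to J(W)$ is a $B$-module.

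Finally, $m=|\pi|$ kills $H^2(\pi;T)$, so $W/T[m]\to\pi$ has a section. The map $BW\to B(W/T[m])$ has fiber $BT[m]$. Its transfer followed by the projection is fiberwise multiplication by the unit $|BT[m]|$, and so is an equivalence. Together these give a $\pi$-equivariant section of $M\to LS^{\ad}$.
\end{proof}

\begin{theorem}\label{thm:heightone}
For every compact Lie group $W$, we have $Z(W)\simeq J(W)\vee\cK(W)$, where $\cK(W)$ is a retract of a $K(1)$-local $B$-module.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:toral} we may assume that $W_0$ is nonabelian. Let $N$ be the normalizer of a maximal torus $T$. The Becker--Gottlieb transfer for $W/N$ gives stable $W$-maps
\[
S^{\ad}\xrightarrow{\ t\ }W_+\wedge_NS^{\ft}\longrightarrow S^{\ad}
\]
whose composite has underlying degree $\chi(W/N)=1$. So the composite $Z(W)\to Z(N)\to Z(W)$ is an equivalence. We claim that it remains one after inserting the projection of $Z(N)$ onto $\cK(N)$. This will prove the theorem.

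All these maps come from maps of local systems on $B\pi_0W$, so the claim can be checked on fibers. We may therefore assume that $W$ is connected. It is then enough to show that $Z(W)\to J(N)$ is zero on $E$-cohomology.

By the completion theorem \cite{AS}, $E^*J(N)$ is generated over $\Z_p$ by classes $y\in\widetilde K^*_{\pi_0N}(S^\ft)$. Regard $y$ as an element of $\widetilde K_W^*(W_+\wedge_NS^\ft)$. The $T$-fixed set of this space is $S^\ft$. The restriction of $y$ to $\widetilde K^*_T(S^\ft)$ comes from a $\pi_0N$-invariant element of $\widetilde K^*(S^\ft)$. That element is zero, since a reflection has degree $-1$. By the localization theorem \cite{Se}, $\operatorname{Res}_T^Wy$ is therefore $R(T)$-torsion. Since $\widetilde K_T^*(S^{\ad})$ is free over $R(T)$, we get $\operatorname{Res}_T^Wt^*y=0$. Restriction to a maximal torus is injective for connected $W$ \cite{At}, so $t^*y=0$.
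\end{proof}

\begin{corollary}\label{cor:abelian}
Let $G$ be a compact abelian Lie group. For $H\subset G$, let $d(H)=\dim G/H$, and let $A(H)$ be the Sylow $p$-subgroup of $\pi_0(G/H)$. Then
\[
(L_{KU_G/p}S_G)^G\simeq L_{K(1)}\Bigl(\bigvee_{H\in\cC(G)}\Sigma^{d(H)}BA(H)_+\ \vee\bigvee_{\substack{H\in\cC(G)\\ d(H)>0}}\ \bigvee_\N\Sigma^{d(H)}KU\Bigr).
\]
\end{corollary}
\begin{proof}
Write $G/H\cong T\times\pi$ with $T$ a torus and $\pi$ finite. Then $Z(G/H)$ is the $d(H)$-fold suspension of $LB\pi_+\vee(BT\otimes B\pi_+)$, and $LB\pi_+\simeq LBA(H)_+$. Suppose that $T\neq1$. The group $\Z_p^\times$ acts freely on each $X_i$, so $K_0(BT)=\bigoplus_iC(X_i,\F_p)$ is a countably infinite sum of copies of $C(\Z_p^\times,\F_p)$. The same holds after tensoring with the nonzero finite module $K_0(B\pi_+)$. Now apply Lemma \ref{lem:recognition} and Theorem \ref{thm:fixed}.
\end{proof}

For an abelian $p$-group $A$, Theorem \ref{thm:fixed} gives $\pi_*L_{K(1)}BA_+\cong\pi_*^AL_{KU_A/p}S_A$. These groups are listed in \cite{CFG} for odd $p$ and in \cite{Li} for $p=2$. The groups $\pi_*^GL_{KU_G/p}S_G$ are obtained by adding the homotopy groups of the localized summands in Corollary \ref{cor:abelian} and taking the Ext-$p$ completion.

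\section{The action of the stabilizer group on Laurent series}\label{sec:algebra}

For the rest of the paper $n\geq2$, so that $q>p$. Put $d=n^2$. Let $\KK=\bigcup_mk((x^{1/p^m}))$, with its $x$-adic valuation and with $\Sn$ acting by substitution. For a valued field, subscripts such as $>0$ indicate conditions on the valuation. Define
\[
F=\KK/\KK_{>0}.
\]
The goal of this section is the following result.

\begin{proposition}\label{prop:main}
The $P$-module $F^{\otimes n^4}$ is injective.
\end{proposition}

\subsection{A change of coordinates}
Let $R$ be the perfection of the ring $k[[x_1,\dots,x_d]]$ of functions on $\Gamma^d$, with the diagonal action of $\Sn$. Its top local cohomology is $H^d_\fm(R)=(\KK/\KK_{\geq0})^{\otimes d}$.

\begin{lemma}\label{lem:SN}
Let $\Sn$ act on the formal group $\cO\otimes_{\Z_p}\Gamma$ by left multiplication on $\cO$. Then $R$ is equivariantly isomorphic to the perfection of the ring of functions on $\cO\otimes_{\Z_p}\Gamma$.
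\end{lemma}
\begin{proof}
A basis of $\cO$ identifies $\cO\otimes\Gamma$ with $\Gamma^d$. The two actions of $\Sn$ come from two embeddings of $D$ in the central simple $\mathbb Q_p$-algebra $\operatorname{End}(\Gamma^d)[1/p]=M_d(D)$. One is the scalar embedding, and the other is the regular representation $D\to M_d(\mathbb Q_p)$. They are conjugate by the Skolem--Noether theorem. A suitable $p$-power multiple of a conjugating element is an equivariant isogeny. This isogeny divides a power of $[p]$, which is a power of the Frobenius, so it induces an isomorphism on perfections.
\end{proof}

Consider the formal group $(\cO\otimes\Gamma)\times\Gamma$, with points $(z,x)$ and with trivial action on the last factor. Put $w=z-1\otimes x$. Fix a basis of $\cO$. Write $w_1,\dots,w_d$ for the components of $w$, and $\xi_1,\dots,\xi_d\in\Z_p$ for the components of $\xi\in\cO$. An element $g=1+p^i\xi$ of $U_i=1+p^i\cO$ fixes $x$ and acts by
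\begin{equation}\label{eq:action}
w\longmapsto w+p^i(\xi\otimes x)+p^i\xi w,
\end{equation}
where the sums are taken in the formal group. We also write $g$ for this substitution in $k[[w_1,\dots,w_d,x]]$. Passing to inverses to obtain a left action affects none of the estimates below.

Since $q>p$, we can choose $s\geq1$ with
\begin{equation}\label{eq:s}
q^{s-2}\geq24\,s\,d\,p^{s+1}.
\end{equation}
Put $\lambda=q^{s+1}$, choose $j$ with $q^j\geq4\lambda$, and put $U=U_j$. This group is torsion free, so it has cohomological dimension $d$ \cite{La}.

Choose weights $v(x)=1$ and $v(w_a)\in[\lambda,2\lambda]$ that are linearly independent over $\mathbb Q$. Let $\cL_0$ be the ring of series in the Laurent monomials in $w_1,\dots,w_d,x$, with coefficients in $k$, that have only finitely many terms of weight below any given bound. A nonzero series has a unique term of least weight. So $\cL_0$ is a complete valued field with valuation $v$. Let $\cL=\bigcup_m\cL_0^{1/p^m}$. By Lemma \ref{lem:SN} we have $R\subset\cL$.

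We write $O(c)$ for any element of valuation at least $c$. For $y,y'\in\cL_{>0}$ we have $v([p](y))=qv(y)$ and $v((y+_\Gamma y')-y)=v(y')$. We use the following observation repeatedly; it is checked on monomials.
\begin{itemize}
\item[$(*)$] Suppose that two substitutions $\alpha,\alpha'$ multiply each variable by an element of $1+(\cL_0)_{>0}$. Then they are isometries of $\cL_0$. If $c>0$ and $\alpha f=(\alpha'f)(1+O(c))$ whenever $f$ is a variable, then the same holds for all $f\in\cL_0$.
\end{itemize}
By \eqref{eq:action} and $(*)$, the group $U$ acts continuously on $\cL$ by isometries, and
\begin{equation}\label{eq:deep}
gf=f\,(1+O(q^l/2))\qquad\text{for } f\in\cL_0,\ g\in U_l,\ l\geq j .
\end{equation}

\begin{lemma}\label{lem:residue}
There is a $U$-equivariant $R$-linear surjection $\cL/\cL_{>0}\to H^d_\fm(R)$.
\end{lemma}
\begin{proof}
Denote the variables $x,w_1,\dots,w_d$ by $t_0,\dots,t_d$. Let $R_0'=k[[t_0,\dots,t_d]]$, and let $R'$ be its perfection. The module $H^{d+1}_\fm(R')$ has a basis consisting of the monomials all of whose exponents are negative. Let $\rho\colon\cL\to H^{d+1}_\fm(R')$ discard all other monomials. This map is $R'$-linear and surjective, and it kills $\cL_{\geq0}$.

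Since $\rho$ commutes with the Frobenius, it suffices to check its equivariance on $\cL_0$. For a top-degree differential form over $\cL_0$, let $\operatorname{res}$ denote the coefficient of $\delta=\frac{dt_0}{t_0}\wedge\dots\wedge\frac{dt_d}{t_d}$. The Grothendieck residue pairing between $H^{d+1}_\fm(R'_0)$ and the top-degree forms $\eta$ over $R'_0$ is perfect and independent of coordinates. It satisfies $\langle\rho(f),\eta\rangle=\operatorname{res}(f\eta)$. So we only need $\operatorname{res}$ to be invariant under each $g\in U$.

Write $gt_a=t_a(1+u_a)$ with $v(u_a)>0$, and lift the nonzero coefficients of the $u_a$ to the Witt vectors of $k$. After inverting $p$, the form $t^\alpha\delta$ is exact for $\alpha\neq0$, and hence so is its image under the lifted substitution. The image of $\delta$ differs from $\delta$ by an exact form, since $\log(1+u_a)$ converges. Exact forms have residue zero. Reducing mod $p$ proves the invariance on monomials, and it follows in general by continuity.

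Finally, using the coordinates $(z,x)$ we have $H^{d+1}_\fm(R')\cong H^d_\fm(R)\otimes_kV$, where $V\neq0$ has trivial action. Compose $\rho$ with a nonzero linear functional on $V$.
\end{proof}

\subsection{Approximate elements of trace one}
We first treat a single congruence quotient $U_i/U_{i+1}\cong\cO/p$.

\begin{lemma}\label{lem:onestep}
For each $i\geq j$ there is a nonzero $e_i\in\cL_0$ such that
\begin{enumerate}
\item $v(e_i)\geq-d\,p^{s+1}q^i$;
\item $ge_i=e_i(1+O(\lambda q^i/4))$ for all $g\in U_{i+1}$;
\item $\sum_{g\in U_i/U_{i+1}}ge_i=1+O(v(e_i)+\lambda q^i/4)$, for any choice of coset representatives.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_a$ be the substitution $w_a\mapsto w_a+_\Gamma[p^i](x)$ that fixes the other variables. For a nonzero integer $c$, the element $\gamma_a^cw_a/w_a-1$ has valuation $q^{i+\nu_p(c)}-v(w_a)$. Put $\beta=q^i-v(w_a)>0$. By $(*)$,
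\begin{equation}\label{eq:gamma}
\gamma_a^cf=f\,(1+O(q^{\nu_p(c)}\beta))\qquad\text{for all }f\in\cL_0 .
\end{equation}
Consider the partial norm
\[
f_a=\prod_{0\leq m<p^s}\gamma_a^{pm}w_a .
\]

We claim that
\begin{equation}\label{eq:separate}
v(\gamma_a^cf_a/f_a-1)=p^s\beta\qquad\text{if }p\nmid c .
\end{equation}
Put $1+u_0=\gamma_a^cw_a/w_a$, and define $1+u_{m+1}=\prod_{h=0}^{p-1}\gamma_a^{hp^{m+1}}(1+u_m)$. Then $\gamma_a^cf_a/f_a=1+u_s$ and $v(u_0)=\beta$. If $v(u_m)=p^m\beta$, then \eqref{eq:gamma} gives
\[
u_{m+1}=u_m^p+O(p^m\beta+q^{m+1}\beta),
\]
so $v(u_{m+1})=p^{m+1}\beta$. This proves the claim.

Next, the product defining $f_a$ telescopes under $\gamma_a^p$:
\[
\gamma_a^pf_a/f_a=\gamma_a^{p^{s+1}}w_a/w_a=1+O(\lambda q^i/2).
\]
Let $g=1+p^i\xi\in U_i$, and choose integers $c_a\equiv\xi_a\bmod p^{s+1}$. By \eqref{eq:action}, $gw_a=\gamma_a^{c_a}w_a+O(\lambda q^i)$. By $(*)$, the substitutions $g$ and $\prod_a\gamma_a^{c_a}$ therefore agree on $\cL_0$ up to factors $1+O(\lambda q^i/2)$. Put $f_{a,c}=\gamma_a^cf_a$ for $0\leq c<p$, and read the second index modulo $p$. We have shown that
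\begin{equation}\label{eq:permute}
gf_{a,c}=f_{a,c+\xi_a}\,(1+O(\lambda q^i/2)).
\end{equation}

Define
\[
\varepsilon_{a,c}=\prod_{c'\neq c}(1-f_{a,c'}/f_{a,c})^{-1}=\frac{f_{a,c}^{\,p-1}}{\prod_{c'\neq c}(f_{a,c}-f_{a,c'})}.
\]
By Lagrange interpolation, $\sum_c\varepsilon_{a,c}=1$. By \eqref{eq:separate}, each factor $1-f_{a,c'}/f_{a,c}$ has valuation $p^s\beta\leq p^sq^i\leq\lambda q^i/4$. Hence $v(\varepsilon_{a,c})$ is independent of $c$ and is at least $-p^{s+1}q^i$. Moreover, \eqref{eq:permute} gives $g\varepsilon_{a,c}=\varepsilon_{a,c+\xi_a}(1+O(\lambda q^i/4))$.

Put $e_i=\prod_a\varepsilon_{a,0}$. Statements (1) and (2) follow at once. Statement (3) follows because $(\xi_a\bmod p)_a$ runs through $(\Z/p)^d$ as $g$ runs through $U_i/U_{i+1}$.
\end{proof}

We now combine the levels. The point of the next lemma is that the ratio of the two bounds does not depend on $l$.

\begin{lemma}\label{lem:alllevels}
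For every $l>j$ and every real number $b>0$, there is $e\in\cL$ such that
\[
v(e)\geq-b,\qquad v(ge-e)\geq2b\ \text{ for } g\in U_l,\qquad v\Bigl(\sum_{g\in U/U_l}ge\Bigr)=0 .
\]
\end{lemma}
\begin{proof}
The $q$-th power map is an automorphism of $\cL$ that commutes with $U$ and multiplies valuations by $q$. Let $e_i'$ be $e_i$ raised to the power $q^{\lfloor i/s\rfloor-i}$. For $l\geq j$ put
\[
e_{(l)}=\prod_{j\leq i<l}e_i',\qquad b_l=2sd\,p^{s+1}q^{\lfloor l/s\rfloor},\qquad a_l=\tfrac14q^{\,s-1+\lfloor l/s\rfloor}.
\]
Then $a_l\geq3qb_l$ by \eqref{eq:s}. Since $\sum_{0\leq i\leq l}q^{\lfloor i/s\rfloor}\leq2sq^{\lfloor l/s\rfloor}$, Lemma \ref{lem:onestep}(1) shows that $e_{(l)}$ and $e_{(l+1)}$ both have valuation at least $-b_l$.

Let $g\in U_l$ and $j\leq i<l$. By Lemma \ref{lem:onestep}(2) and \eqref{eq:deep},
\[
v(ge_i'/e_i'-1)\geq\tfrac14q^{\max(s,\,l-i)+\lfloor i/s\rfloor}\geq a_l .
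\]
For the second inequality, use $\lfloor i/s\rfloor\geq\lfloor(l-s)/s\rfloor$ when $l-i\leq s$, and $\lfloor i/s\rfloor\geq\lfloor(l-s)/s\rfloor-(l-s-i)$ otherwise. Hence
\begin{equation}\label{eq:invariance}
ge_{(l)}=e_{(l)}(1+O(a_l))\qquad\text{for } g\in U_l .
\end{equation}
Together with Lemma \ref{lem:onestep}(3), this gives
\[
\sum_{g\in U_l/U_{l+1}}ge_{(l+1)}=e_{(l)}+O(a_l-b_l).
\]
Since $a_l>b_l$ and $e_{(j)}=1$, induction on $l$ shows that $\sum_{g\in U/U_l}ge_{(l)}$ lies in $1+\cL_{>0}$. By \eqref{eq:invariance}, this holds for every choice of coset representatives.

Choose $m\in\Z$ with $b/q<q^mb_l\leq b$, and put $e=e_{(l)}^{q^m}$. Then $q^ma_l\geq3b$, and the three statements follow.
\end{proof}

\begin{lemma}\label{lem:acyclic}
For every real number $\kappa$, the $U$-module $\cL/\cL_{>\kappa}$ is injective.
\end{lemma}
\begin{proof}
Given a continuous $1$-cocycle with values in $\cL/\cL_{>\kappa}$, lift it to a locally constant function $c\colon U\to\cL$. The coboundary $dc(g,h)=gc(h)-c(gh)+c(g)$ is continuous and takes values in $\cL_{>\kappa}$. By compactness, $v(dc)\geq\kappa+2b$ for some $b>0$.

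We claim the following. If $c\colon U\to\cL$ is continuous, with $v(dc)\geq\kappa+2b$ and $v(c)\geq a$, then there is $f\in\cL$ such that
\[
c(g)=f-gf+O(\min(a,\kappa)+b)\qquad\text{for all } g\in U .
\]
Subtracting $f-gf$ from $c$ preserves continuity and does not change $dc$. After finitely many applications of the claim, we reach a function with values in $\cL_{\geq\kappa+b}$. This shows that the given cocycle is a coboundary.

To prove the claim, choose $l>j$ such that $c(hu)=c(h)+O(\kappa+2b)$ for all $h\in U$ and $u\in U_l$. Take $e$ as in Lemma \ref{lem:alllevels}. For a set $X$ of representatives of $U/U_l$, put
\[
f_X=\Bigl(\sum_{h\in X}he\Bigr)^{-1}\sum_{h\in X}(he)\,c(h).
\]
The denominator has valuation zero. Changing $X$ changes each $he$ by $O(2b)$ and each $c(h)$ by $O(\kappa+2b)$. So it changes $f_X$ by $O(\min(a,\kappa)+b)$. On the other hand, substituting $gc(h)=c(gh)-c(g)+dc(g,h)$ gives
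\[
gf_X=f_{gX}-c(g)+O(\kappa+b).
\]
Since $gX$ is again a set of representatives, $f=f_X$ satisfies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The principal ideal $I=(x_1\cdots x_d)\subset R$ is stable under $U$. Tensoring the surjection of Lemma \ref{lem:residue} with $I$ over $R$ gives a surjection of $U$-modules
\[
\cL/\cL_{>\kappa}\longrightarrow H^d_\fm(I)=(\KK/\KK_{\geq1})^{\otimes d},\qquad\kappa=v(x_1\cdots x_d).
\]
The target surjects onto $F^{\otimes d}$. By Lemmas \ref{lem:acyclic} and \ref{lem:injective}(1), the module $F^{\otimes d^2}=F^{\otimes n^4}$ is injective over $U$.

By Lemma \ref{lem:injective}(2), it remains to show that $F$ is injective over every finite subgroup $C\subset P$. Lift a $1$-cocycle with values in $F$ to a function $c\colon C\to\KK$. The finitely many values of $dc$ have valuation at least some $b>0$. Since $\KK/\KK^C$ is Galois with group $C$, there is $e\in\KK$ of trace one. Replacing $e$ by a $p$-power root, we may assume that its valuation exceeds $-b$. Then $f=\sum_{h\in C}(he)c(h)$ satisfies $c(g)\equiv f-gf$ modulo $\KK_{>0}$. Thus $H^1(C;F)=0$.
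\end{proof}

\section{Relation with Morava $E$-theory}\label{sec:snaith}

Let $\cT$ be the $K(n)$-local telescope of the self-map $\tau$ in \eqref{eq:tau}. It is even, since $\CP_{-1}$ has only even cells.

\begin{lemma}\label{lem:frobenius}
Up to a twist by a character of $\Sn/P$, there is an isomorphism of $\Sn$-modules $K_0\CP_{-1}\cong k((x))/xk[[x]]$. Under this isomorphism, $\tau$ induces a nonzero scalar multiple of $f\mapsto f^q$. Consequently $K_0\cT\cong F$, up to the same twist.
\end{lemma}
\begin{proof}
We first work with $E$-cohomology modulo $\fm$. For $B\TT$ this is $k[[x]]$, and the $p$-th power map of $B\TT$ induces $a\mapsto a^q$. The transfer therefore induces an equivariant map $t\colon k[[x]]\to k[[x]]$ satisfying $t(a^qh)=a\,t(h)$. It is nonzero, by base change to $BC_p\to\ast$.

Let $\omega$ be the normalized invariant differential of $\Gamma$. The group $\Sn$ acts on $\omega$ through a character of $\Sn/P$. Define $C\colon k((x))\to k((x))$ by
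\[
\operatorname{res}(f\,C(h)\,\omega)=\operatorname{res}(f^qh\,\omega)\qquad\text{for all } f\in k((x)).
\]
Then $C$ is $\Sn$-equivariant, preserves $k[[x]]$, and satisfies $C(a^qh)=a\,C(h)$. The additive maps $k[[x]]\to k[[x]]$ with this last property form a free $k[[x]]$-module of rank one under precomposition. Since $C(x^{q-1})$ is a unit, $C$ is a generator. So $t(h)=C(uh)$ for a unique $u\in k[[x]]$, and $u$ is $\Sn$-invariant. If $u$ were not constant, then $k((x))$ would be a finite extension of $k((u-u(0)))$ with infinitely many automorphisms. Hence $u\in k^\times$.

The maps $S^{-\mathbb C(m)}\to S^0$, for $m=1,p$, identify the cohomology of $(S^{-\mathbb C(1)})_{h\TT}$ and of $(S^{-\mathbb C(p)})_{h\TT}$ with the fractional ideals $x^{-1}k[[x]]$ and $x^{-q}k[[x]]$. The map $S^{-\mathbb C(p)}\to S^{-\mathbb C(1)}$ lies over $S^0$, so it induces the inclusion of the first ideal in the second. By naturality and linearity, the transfer in \eqref{eq:tau} induces $uC$. Thus $\tau$ induces $uC$ on $x^{-1}k[[x]]$.

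The pairing $\operatorname{res}(fh\,\omega)$ identifies the continuous dual of $x^{-1}k[[x]]$ with a twist of $k((x))/xk[[x]]$. By definition, the dual of $C$ is $f\mapsto f^q$. The colimit along this map is $\KK/\KK_{>0}$.
\end{proof}

\begin{theorem}\label{thm:snaith}
For every prime $p$, every $n\geq2$ and every $r>n^4$, we have $\cT^{\otimes r}\simeq L_{K(n)}\bigvee_\N E_n$.
\end{theorem}
\begin{proof}
Put $Y=K_0(\cT^{\otimes(r-1)})$. By Lemma \ref{lem:frobenius} and Proposition \ref{prop:main}, $Y$ is a nonzero injective $P$-module. So $K_0(\cT^{\otimes r})=Y\otimes K_0\cT$ is injective as well, and it has countable dimension.

The functor $N\mapsto(Y\otimes N)^P$ from discrete $k[\Sn]$-modules to representations of $k^\times$ is exact. It sends a character $\chi$ to $Y^P\otimes\chi$, and $Y^P\neq0$. Filtering $k((x))/xk[[x]]\subset F$ by the order of the pole shows that every character of $k^\times$ occurs infinitely often as a subquotient of $K_0\cT$. Since $k^\times$ has order prime to $p$, every character occurs with infinite multiplicity in $(Y\otimes K_0\cT)^P$. The theorem now follows from Lemma \ref{lem:recognition}.
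\end{proof}

As a consequence, iterating $\tau$ kills every class that is invisible to Morava $E$-theory.

\begin{corollary}
Let $n\geq2$ and $r>n^4$, and let $V$ be a finite spectrum of type $n$. Every element of $\pi_*L_{K(n)}(V\wedge(\CP_{-1})^{\wedge r})$ with trivial $E_n$-Hurewicz image is annihilated by a power of $\tau^{\otimes r}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:snaith}, $V\otimes\cT^{\otimes r}$ admits the structure of an $E$-module, so its $E$-Hurewicz map is injective. The given element therefore maps to zero in $\pi_*(V\otimes\cT^{\otimes r})$. Since $V$ has type $n$, the functor $\pi_*(V\otimes-)$ commutes with $K(n)$-local filtered colimits. So the element vanishes at a finite stage of the telescope.
\end{proof}

\begin{thebibliography}{BHLM}

\bibitem[At]{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. \textbf{19} (1968).

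\bibitem[AS]{AS} M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. \textbf{3} (1969).

\bibitem[Ba]{Ba} W.~Balderrama, \emph{The $C_2$-equivariant $K(1)$-local sphere}, preprint, 2021.

\bibitem[BGS]{BGS} P.~J. Bonventre, B.~J. Guillou and N.~J. Stapleton, \emph{On the $KU_G$-local equivariant sphere}, arXiv:2204.03797.

\bibitem[BHLM]{BHLM} R.~Burklund, M.~Hausmann, I.~Levy and L.~Meier, \emph{Periodicity in $G$-spectra}, arXiv:2612.04707.

\bibitem[CFG+]{CFG} T.~N. Carawan, R.~Field, B.~J. Guillou, D.~Mehrle and N.~J. Stapleton, \emph{The homotopy of the $KU_G$-local equivariant sphere spectrum}, J. Homotopy Relat. Struct. \textbf{18} (2023).

\bibitem[CSY]{CSY} S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Ambidexterity and height}, Adv. Math. \textbf{385} (2021).

\bibitem[CHY]{CHY} H.~Chatham, J.~Hahn and A.~Yuan, \emph{Wilson spaces, Snaith constructions, and elliptic orientations}, arXiv:1910.04616.

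\bibitem[GS]{GS} J.~P.~C. Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. \textbf{222} (1996).

\bibitem[HL]{HL} M.~J. Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[Ho]{Ho} M.~Hovey, \emph{Operations and co-operations in Morava $E$-theory}, Homology Homotopy Appl. \textbf{6} (2004).

\bibitem[HSa]{HSa} M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[HSt]{HSt} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Hu]{Hu} P.~Huang, \emph{The equivariant $K(1)$-local sphere at odd primes}, arXiv:2609.17277.

\bibitem[La]{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

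\bibitem[LMS]{LMS} L.~G. Lewis, J.~P. May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Li]{Li} Y.~Li, \emph{On the equivariant $KU_G$-local sphere for finite abelian groups}, arXiv:2605.30285.

\bibitem[Ra]{Ra} D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984).

\bibitem[Se]{Se} G.~B. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Sn]{Sn} V.~P. Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~221.

\bibitem[Sy]{Sy} P.~Symonds, \emph{Permutation complexes for profinite groups}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

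\bibitem[We]{We} C.~Westerland, \emph{A higher chromatic analogue of the image of $J$}, Geom. Topol. \textbf{21} (2017).

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

\end{thebibliography}

\end{document}
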